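\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermally stable quantum bits from two-dimensional Josephson arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf A superconducting array can hide a quantum bit (qubit) from local noise in a topologically degenerate groundstate \cite{Kitaev,Ioffe,DI}. At any fixed temperature, however, a large array contains mobile defects, and enlarging it no longer prolongs the life of the qubit \cite{AFH,Brown}. Passive memories without this limitation have been constructed in three and more dimensions \cite{Dennis,AHHH,BDL,Yuan}, while planar proposals rely on added long-range interactions or auxiliary fields \cite{HCC,CRL,PHWL,GHK}. Here, we show that a planar array of capacitors and Josephson current mirrors, wired as a projective plane, binds both of its defect species by logarithmic forces. Treating the mirrors as lumped elements, we prove that below a size-independent temperature the storage time grows as a power of the size, with an exponent that can be made arbitrarily large. The proof allows for quantum tunneling, unequal circuit elements, and an electromagnetic environment at finite coupling.}

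Ioffe {\it et al.}\ \cite{Ioffe} proposed to emulate the triangular quantum dimer model with Josephson junctions and to store a qubit in its two liquid groundstates. Their evidence for the gap was numerical; the gapped liquid has recently been established on tori by Xu \cite{Xu}. In such a liquid a pair of defects, once created, separates at no further cost, so that only the Boltzmann factor of the gap protects against heat. No local stabilizer Hamiltonian in two dimensions has a growing energy barrier \cite{BT}. One way around this is engineered dissipation \cite{DST}. Another is a long-range force between the defects \cite{Dennis,HCC,CRL,PHWL,GHK}. Such forces have been either postulated or derived from auxiliary bosons, whose couplings must grow with the system or whose masslessness is destroyed by local perturbations \cite{LYPP,Brown}. Among circuits, the closest proposal is Lieu's floating XY model \cite{Lieu}, which combines the isolation of a floating island with the polynomial protection of an XY ferromagnet. We know of no earlier planar circuit with fixed elements in which thermal bit flips and phase flips were both shown to be suppressed by an arbitrarily high power of the size.

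Junction arrays have logarithmic forces of their own. These act between vortices in a superconducting array, and between charges in an insulating array without ground capacitance \cite{Mooij}. Ordinarily one excludes the other. A current mirror, a pair of capacitively coupled junction chains, superconducts for opposite currents in its two rails and insulates for equal ones \cite{Choi,Mirror}. A network of mirrors can therefore confine vortices of the relative phase and net charges at the same time. Kitaev made a qubit from one mirror by closing it into a M\"obius strip \cite{Mirror}, and Vuillot, Ciani and Terhal related this qubit to rotor codes on the projective plane \cite{VCT}, whose qubit version is due to Freedman and Meyer \cite{FM}. We adopt this topology, so that a logical error requires a charge or a vortex to cross the whole array.

Place islands with phases $\theta_x$ and Cooper pair numbers $n_x$ at the integer points on the surface of the cube $[-L,L]^3$. Neighbors are joined by $48L^2$ bonds $b$ surrounding square plaquettes $f$. A bar denotes the inversion $\bar x=-x$, and $\nabla_b$ the difference along an oriented bond. Each bond carries a capacitor, and each pair $b,\bar b$ forms the two rails of one mirror. Capacitors between $x$ and $\bar x$ are allowed as well. The map $x\mapsto(|x_1|,|x_2|,|x_3|)$ folds the surface onto three faces of the cube, which project onto a hexagon. The circuit is thus planar, with at most eight islands per cell and with connections only within a cell or between neighboring cells.

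We describe a mirror, as is usual for junction chains \cite{MLG}, by an inductive energy and a phase-slip amplitude. Its phase drop is
\begin{equation}
u_b=\nabla_b\theta-\nabla_{\bar b}\theta-2\pi m_b ,
\end{equation}
where the integer $m_b=-m_{\bar b}$ counts phase slips and is raised by $e^{i\xi_b}$. The array is neutral, so only phase differences matter. Configurations related by $\theta\to\theta+2\pi h$, $m_b\to m_b+\nabla_bh-\nabla_{\bar b}h$ with integer $h_x$ are identified. The environment consists of any finite number of oscillators with coordinates $y$ and momenta $p$. The total Hamiltonian is $H=A+B$, with
\begin{align}
A&={\cal A}(n,p)+{\sum_b}'E_S^b\,[1-\cos(\xi_b+p_b)],\nonumber\\
B&={\cal B}(u,y)+\sum_bE_J^b\,[1-\cos(\nabla_b\theta+y_b)].
\label{H}
\end{align}
The primed sum runs over mirrors, $E_S^b\ge0$ is the phase-slip amplitude, and $E_J^b\ge0$ describes Cooper pairs leaking along a rail. The linear combinations $p_b$ and $y_b$ of oscillator variables let both processes exchange energy with the environment \cite{IN}. The quadratic forms ${\cal A}$ and ${\cal B}$ are positive definite. They consist of the charging energy $2e^2\,n\cdot C^{-1}n$ and the inductive energy $\sum'_bE_L^bu_b^2/2$, plus squares such as $(y_j-\sum_bg_{jb}u_b)^2$ that describe linear coupling to the environment \cite{CL}.

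The defects are the integer charges and vorticities
\begin{equation}
q_x=n_x+n_{\bar x},\qquad v_f=\sum_{b\in\partial f}m_b=-\frac1{2\pi}\sum_{b\in\partial f}u_b ,
\end{equation}
with plaquettes oriented by the outward normal. They commute, and both are even under inversion. They thus live on the graph $\Lambda$ obtained by identifying $x$ with $\bar x$, and on its dual $\Lambda^*$, and both sum to zero. With $\Delta$ and $\Delta_*$ the graph Laplacians, we have
\begin{equation}
{\cal A}\ge\tfrac12E\;q\cdot\Delta^{-1}q,\qquad
{\cal B}\ge\tfrac12E\;v\cdot\Delta_*^{-1}v
\label{conf}
\end{equation}
as quadratic forms. Here $E=\min(2e^2/C_{\max},\,4\pi^2E_L^{\min})$, and $C_{\max}$ is the largest bond capacitance. For the first bound, write the charging energy as $\max_V(2e\,V\cdot n-V\cdot CV/2)$ and restrict $V$ to even potentials. For the second, sum $\psi\cdot v$ by parts with $\psi=\Delta_*^{-1}v$ and apply the Cauchy--Schwarz inequality. The elements need not be equal for either bound to hold.

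We can now state the result. Set $\hbar=k_B=1$ and $\beta=1/T$, let $J$ bound all $E_S^b$ and all $E_J^b+E_J^{\bar b}$, and put
\begin{equation}
\lambda=\min\{E/T,\ \ln(E/J)\}.
\end{equation}
{\it There are absolute constants $c,\lambda_0>0$ with the following property. Let $\lambda\ge\lambda_0$ and $L\ge64$, and let array and environment be in equilibrium at temperature $T$. Any state swapped into the logical qubit defined below, even one entangled with a reference system, is found there after evolution with $H$ for a time $t$ with a fidelity $F$ obeying}
\begin{equation}
1-F\le (Jt)^2\,L^{-c\lambda}.
\label{main}
\end{equation}
Nothing is measured or corrected during storage. The proof first constructs the qubit, then shows that defect configurations which endanger it are rare in equilibrium, and finally uses stationarity to control the dynamics.

To construct the qubit, choose a path $\gamma$ from some island to its antipode, and let $h$ be the indicator function of a set containing one island from each antipodal pair. Define $Z_0=(-1)^{\sum_{b\in\gamma}m_b}$, and let $X_0$ be the translation
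\begin{equation}
\theta\to\theta+\pi h,\qquad m_b\to m_b+\nabla_bh .
\end{equation}
The identifications change $\sum_\gamma m_b$ by an even number, so $Z_0$ is well defined. Since $\nabla_{\bar b}h=-\nabla_bh$, the translation $X_0$ leaves $u$ unchanged and its square is an identification. Since $\sum_\gamma\nabla_bh=\pm1$, the two operators anticommute. Both commute with $n$, $u$ and the environment, hence with $q$, $v$, ${\cal A}$ and ${\cal B}$.

The tunneling terms act as follows. The operator $e^{i\nabla_b\theta}$ moves a unit charge across $b$. It commutes with $v$ and $Z_0$, and with $X_0$ up to the sign $\sigma_b=(-1)^{\nabla_bh}$. The operator $e^{i\xi_b}$ moves a unit vortex across $b$. It commutes with $q$ and $X_0$, and with $Z_0$ up to a sign $\sigma_b$ that counts the passages of $\gamma$ through $b$ and $\bar b$. On either graph, a closed walk with $\prod\sigma_b=-1$ has at least $2L$ steps. Indeed, a walk that also closes on the cube has the sign $+1$ (for $\Lambda^*$, because it crosses the closed curve $\gamma\cup\bar\gamma$ an even number of times), and any other walk joins antipodal points.

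The two graphs share all further properties that we need. They have degree at most four and fewer than $13L^2$ sites. Being made of a few square grids, they also have a packing constant $g\ge1$ independent of $L$: for $1\le r'\le r$, a ball of radius $r$ contains at most $g(r/r')^2$ sites that are pairwise at least $r'$ apart. We therefore argue for $q$ on $\Lambda$, with graph distance $d$, and point out the one step at which $v$ needs separate attention.

Call any pair of sites a link. Give it the cost $w=\ln(1+d)$, and the sign $\prod\sigma_b$ along a fixed shortest path. A pairing of $q$ is a set of links meeting a site an odd number of times exactly when its charge is odd. Costs of links add and their signs multiply. Let $\chi(q)$ be the sign of a cheapest pairing, which can be found by minimum-weight matching. The logical qubit is defined by the anticommuting involutions
\begin{equation}
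X=X_0\,\chi(q),\qquad Z=Z_0\,\chi(v).
\end{equation}
Call $q$ good if all pairings of sign $-\chi(q)$ exceed the minimal cost by more than $2\ln2$. When a charge crosses $b$, the new pairings arise from the old ones by adding or removing the link $b$. This multiplies their signs by $\sigma_b$ and changes their costs by $\pm\ln2$. For good $q$ the sign $\chi$ is therefore multiplied by $\sigma_b$, which cancels the sign from $X_0$. Hence $[H,X]$ annihilates all states with good $q$, and $[H,Z]$ all states with good $v$.

We next derive a formula for the equilibrium distribution $P(q)$. The configurations $(\theta,m,y)$ form an abelian group, and $e^{-\tau A}$ is the transition operator of a random walk on it: the quadratic form generates Brownian motion, and each cosine generates steps at a constant rate. All traces below are finite by the Golden--Thompson inequality, since $(u,y)$ and $(n,p)$ fix configuration and momentum up to compact sets. The charges $q$ generate shifts of $\theta$ by even fields $\psi_x=\psi_{\bar x}$, so the projector onto a given $q$ is a Fourier integral over these shifts. By the Feynman--Kac formula, $P(q)$ is proportional to an integral over walks of duration $\beta$ whose endpoints differ by an even field $\psi$, with the weight $e^{iq\cdot\psi}\exp(-\int B\,d\tau)$.

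By (\ref{conf}) the walk is a sum of two independent ones, the first being an even Brownian field with covariance $E\Delta^{-1}$ per unit time. The condition on the endpoints concerns only the second. Let $\psi'$ be the increment of the Brownian field during the final interval $t_0=\lambda/E\le\beta$, and subtract from this field the linear ramp which produces the increment. What remains is independent of $\psi'$; denote it, together with the second walk, by $\omega$. At given $\omega$, the field $\psi$ differs from $\psi'$ by a fixed shift, and $\psi'$ has a Gaussian weight with covariance $\lambda\Delta^{-1}$. Even shifts do not change $u$, so $\psi'$ enters $B$ only through the Josephson terms in the final interval. For neutral $q$ we obtain
\begin{equation}
P(q)=\int d\mu(\omega)\int d\psi\;e^{iq\cdot\psi}\prod_bW_b(\nabla_b\psi).
\label{rep}
\end{equation}
Here $\mu$ is a positive measure, $\psi$ is a real field on $\Lambda$ modulo constants, and $W_b(s)=\exp[-(s-s_b)^2/2\lambda+\phi_b(s)]$. The function $\phi_b$ is the sum over the two rails of $E_J\int_0^{t_0}\cos(\vartheta(\tau)+s\tau/t_0)\,d\tau$, with real $s_b$ and $\vartheta$ depending on $\omega$. For real $s,s'$ with $|s'|\le\lambda$, replacing $s$ by $s+is'$ raises ${\rm Re}\,\phi_b$ by at most
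\[
Jt_0(\cosh s'-1)\le\frac{Je^\lambda}{E}\,\frac{s'^2}{2\lambda}\le\frac{s'^2}{2\lambda}.
\]
Thus, uniformly in $\omega$,
\begin{equation}
|W_b(s+is')|\le W_b(s)\,e^{s'^2/\lambda}.
\label{strip}
\end{equation}
For the vortices, pass to the Fourier transform on the group. Now $B$ generates the walk and $A$ is the potential. The operator $e^{i\psi\cdot v}$ is a translation which shifts $\xi_b$ by the difference of $\psi$ across $b$ and leaves $n$ and $p$ alone. The same derivation gives (\ref{rep}) and (\ref{strip}) on $\Lambda^*$, with $E_S$ in place of $E_J$.

We now show that (\ref{rep}) and (\ref{strip}) force the charges into sparse neutral clusters. The method is the multiscale expansion of Fr\"ohlich and Spencer \cite{FS}, which is known to tolerate arbitrary shifts $s_b$ \cite{GS}. We need a version that is uniform in $\omega$ and controls the charge configurations themselves, so we give it in full.

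A cluster is a nonzero integer charge distribution $\kappa$ with a weight $K$. Write $|\kappa|=\sum_x|\kappa_x|$ and $[\kappa]=2\cos(\kappa\cdot\psi)$. As a formal Fourier series,
\[
\sum_qe^{iq\cdot\psi}=\prod_x\sum_{r\ge1}2^{-r}\bigl(1+2^r[r\delta_x]\bigr),
\]
which is a convex combination of products over single-site clusters. We process each product in stages $k=10,11,\dots$, with lengths $\ell_k=100^k$. As long as two clusters contain sites within distance $\ell_k$, pick such a pair of sites by a fixed rule and apply
\begin{align}
(1&+K[\kappa])(1+K'[\kappa'])\nonumber\\
&=\tfrac14(1+4K[\kappa])+\tfrac14(1+4K'[\kappa'])\nonumber\\
&\quad+\tfrac14\sum_\pm\bigl(1+4KK'[\kappa\pm\kappa']\bigr).
\label{merge}
\end{align}
In the last two terms, record a link of stage $k$ between the two sites. The links of a cluster form a spanning tree on its support, of total length $R$. When no further step is possible, call a cluster small if $R\le2^{-k}\ell_k$. Small neutral clusters are frozen and take no part in later stages. We stop when the unfrozen clusters are gone or reduced to a single charged one. This happens after finitely many stages and gives
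\begin{equation}
\sum_qe^{iq\cdot\psi}=\sum_{\cal N}c_{\cal N}\prod_{\kappa\in\cal N}(1+K_\kappa[\kappa]),\qquad c_{\cal N}>0,
\label{unity}
\end{equation}
where ${\cal N}$ labels a history together with its final, disjoint clusters.

A history contributes to the coefficient of $e^{iq\cdot\psi}$ when $q$ is a sum of terms $\pm\kappa$ over some of its clusters, which we call active. The contributions $c_{\cal N}\prod_{\rm active}K_\kappa$ add up to one. They are therefore conditional probabilities for ${\cal N}$ given $q$, and together with $P(q)$ they define a joint distribution. As $q$ is neutral, the charged cluster is never active, and we drop it. For any set ${\cal S}$ of frozen clusters, the probability that ${\cal N}$ occurs with all of ${\cal S}$ active is
\begin{equation}
c_{\cal N}\!\int\! d\mu\,d\psi\prod_bW_b\prod_{\kappa\in\cal S}K_\kappa[\kappa]\prod_{\kappa\notin\cal S}(1+K_\kappa[\kappa]).
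\label{joint}
\end{equation}

The large weights $K_\kappa$ will be overcome by integrating over suitable modes of $\psi$. For a cluster $\kappa$ frozen at stage $j$, call its ancestors at stage $k\le j$ those clusters, present at the end of the merging in stage $k$, which are or become part of $\kappa$. Its zone is the ball of radius $2^{1-j}\ell_j\ge2R$ around one of its sites. At stage $k$, let $d'\le d$ be the distance in which all bonds inside the zones of previously frozen clusters have length zero.

We claim that $d'\ge d/2$ whenever $d\ge\ell_k/5$. Take a $d'$-shortest path with the least number $\nu\ge d$ of steps. Between its first and last visit to a zone of stage $j<k$ it makes at most $2^{2-j}\ell_j$ steps, since it could otherwise pass through the center. Such zones are more than $\ell_j/2$ apart and $\nu\ge\ell_j$, so at most $3\nu/\ell_j$ of them are visited. The steps of length zero thus number at most $12\nu\sum_{j\ge10}2^{-j}<\nu/2$, as claimed.

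We assign two kinds of modes to $\kappa$. The first are the indicator functions of mutually nonadjacent sites of $\kappa$, chosen to carry at least $|\kappa|/5$ in absolute charge; this is possible because the graph is five-colorable. The second kind consists of one mode for each small charged ancestor. With $k$ its stage and $x$ one of its sites, we set
\begin{equation}
a(x')=\min\{1,\max\{0,\,2-20\,d'(x,x')/\ell_k\}\}.
\end{equation}
This function equals one within distance $\ell_k/20$ of $x$ and vanishes from distance $\ell_k/5$ on. All modes obey $|\nabla_ba|\le1$ and $\sum_b(\nabla_ba)^2\le D\equiv64g$. They vary only inside the zone of $\kappa$, because a charged ancestor at stage $k$ implies a second ancestor and hence $R>\ell_k$.

The modes do not interfere with one another. Site modes of different clusters are more than $\ell_{10}$ apart. A mode of stage $k$ is constant on the zones of all earlier frozen clusters, and these clusters are neutral. It vanishes on the other clusters present at stage $k$, which are more than $\ell_k$ away, and wherever their modes of stage at most $k$ vary. It equals one on its own ancestor and wherever the earlier modes of that ancestor vary, since $2^{-k}\ell_k+\ell_{k-1}/5<\ell_k/20$. Consequently, distinct modes vary on disjoint sets of bonds. Moreover, a mode $a$ of $\kappa$ has $a\cdot\kappa\ne0$ and $a\cdot\kappa'=0$ for every other frozen $\kappa'$.

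We now count the modes. Let $M=\sum_a|a\cdot\kappa|\ge|\kappa|/5$, let $N$ be the number of ancestors summed over stages, and let $I$ be the sum of the stages of the links of $\kappa$. There are fewer than $|\kappa|$ links. At stage $k$ the number of ancestors exceeds the number of later links by one, so that $I\le N+10|\kappa|$. An ancestor at stage $k$ that is not small satisfies $\sum\min(1,2^k100^{i-k})\ge1$, the sum running over the stages $i$ of its links. Each link belongs to one ancestor per stage $k\ge i$, and
\[
\sum_{k\ge i}\min(1,2^k100^{i-k})\le i/5+3 .
\]
Hence at most $I/5+3|\kappa|\le N/5+5|\kappa|$ ancestors are not small. All small ones except the last are charged, or they would have been frozen. This gives $M\ge4N/5-6|\kappa|$, and therefore
\begin{equation}
|\kappa|\le5M,\qquad N\le40M,\qquad I\le90M .
\label{count}
\end{equation}

The weight $K_\kappa$ equals $2^{|\kappa|}$ times a factor four for each use of (\ref{merge}) on a part of $\kappa$. Stage 10 contributes at most $g\ell_{10}^2|\kappa|$ uses. A use in stage $k+1$ can be attributed to an ancestor at stage $k$ and a second cluster of that stage within distance $\ell_{k+1}$. No such pair occurs twice, since afterwards the two are merged or one is deleted. An ancestor of tree length $R$ is covered by at most $1+2R/\ell_k$ balls of radius $\ell_k$, so by packing it has at most $101^2g(1+2R/\ell_k)$ such partners. The sum of $R/\ell_k$ over all ancestors is at most $2|\kappa|$, as each link contributes a geometric series. With (\ref{count}) we find $K_\kappa\le e^{c_1M}$ for an absolute constant $c_1$.

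Return to (\ref{joint}) and write $\psi=\psi_\perp+\sum_as_aa$, with $\psi_\perp$ in a complement of the modes. At fixed $\omega$ and $\psi_\perp$, the positive weight $\prod_bW_b$ factorizes over the $s_a$. Each $[\kappa]$ depends only on its own $s_a$, through the factors $e^{\pm iQs_a}$ with $Q=a\cdot\kappa$. Shifting the contour by $\pm i\lambda/2D$ and using (\ref{strip}) yields
\[
|\langle e^{\pm iQs_a}\rangle|\le e^{-|Q|\lambda/2D+\lambda/4D}\le e^{-|Q|\lambda/4D}.
\]
The integration thus replaces each $K_\kappa[\kappa]$ by a real number $\zeta_\kappa$ with $|\zeta_\kappa|\le2e^{(c_1-\lambda/4D)M}$. For large $\lambda_0$ this is at most $\frac12e^{-\lambda M/8D}$. All factors $1+\zeta_\kappa$ are then positive, and $|\zeta_\kappa|\le e^{-\lambda M/8D}(1+\zeta_\kappa)$. Comparing (\ref{joint}) with its value for empty ${\cal S}$, we see that given ${\cal N}$, all of ${\cal S}$ is active with probability at most $\prod_{\cal S}e^{-\lambda M/8D}$. The links of $\kappa$ have total cost at most $I\ln101\le450M$. The set $\Gamma$ of all links of active clusters therefore satisfies
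\begin{equation}
{\rm Prob}(\Gamma\supset\Gamma_0)\le e^{-\alpha w(\Gamma_0)},\qquad\alpha=\frac{\lambda}{3600D},
\label{perc}
\end{equation}
for every set $\Gamma_0$ of links. In words, the charges are grouped into neutral trees whose links are as rare as in a dilute long-range percolation.

From here we can use the cycle-counting argument of Dennis {\it et al.}\ \cite{Dennis}, with logarithmic costs. Since its trees are neutral, $\Gamma$ contains a pairing $\Gamma'$ of $q$. If $q$ is not good, there is a pairing $\Gamma''$ of sign opposite to $\Gamma'$ whose cost is within $2\ln2$ of the minimum. The symmetric difference of the two splits into cycles, and one of them, ${\cal C}$, has the sign $-1$. Exchanging the links of $\Gamma''$ along ${\cal C}$ gives another pairing, so it lowers the cost by at most $2\ln2$. Hence
\[
w({\cal C}\cap\Gamma)\ge\tfrac12w({\cal C})-\ln2 .
\]
Also $w({\cal C})\ge\ln2L$, because $\prod(1+d)\ge\sum d\ge2L$. For a given cycle of $r$ links, (\ref{perc}) bounds the probability of this event by
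\[
2^r2^\alpha e^{-\alpha w({\cal C})/2}\le(8/L)^{\alpha/4}\,2^re^{-\alpha w({\cal C})/4}.
\]
For large $\lambda_0$, packing gives $2\sum_{x'\ne x}(1+d(x,x'))^{-\alpha/4}\le1/2$. Summing over the initial site, the successive links and $r$, we conclude that $q$, and likewise $v$, fails to be good with probability at most
\begin{equation}
P_{\rm bad}=13L^2\,(8/L)^{\alpha/4}.
\label{bad}
\end{equation}

It remains to turn this static bound into a lifetime, by a stationarity argument of the kind used in Refs.\ \cite{AHHH,LMF}. Let $|\varrho\rangle$ purify the Gibbs state of $H$, and let $O,O'$ run over the logical Pauli operators $1,X,Z,iXZ$. The commutators $[H,X]$ and $[H,Z]$ have norms at most $48L^2J$ and vanish on good states. Since $Z$ commutes with $q$, we obtain
\[
\|[H,O]|\varrho\rangle\|\le\epsilon\equiv96L^2J\sqrt{P_{\rm bad}} .
\]
For $U=e^{-iHt}$, Duhamel's formula and the stationarity of the Gibbs state give $\|[U,O]|\varrho\rangle\|\le\epsilon t$. From $[U,O]O'=[U,OO']-O[U,O']$ we then get $\|[U,O]O'|\varrho\rangle\|\le2\epsilon t$. The average $\tilde U=\frac14\sum_OOUO$ acts trivially on the logical qubit, and $U-\tilde U=\frac14\sum_OO[O,U]$.

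Swapping an external state $|\varphi\rangle$ into the array produces $\frac12\sum_{O'}O'_{\rm ext}|\varphi\rangle\otimes O'|\varrho\rangle$. On this vector $U$ and $\tilde U$ differ by at most $\frac12\cdot4\cdot\frac34\cdot2\epsilon t=3\epsilon t$ in norm. As $\tilde U$ preserves the stored state exactly,
\[
1-F\le9\epsilon^2t^2\le1.1\times10^6\,(Jt)^2L^6(8/L)^{\alpha/4}.
\]
For $L\ge64$ and $\alpha\ge160$ this is below $(Jt)^2L^{-\alpha/16}$, which proves (\ref{main}).

The same bound covers the weak-coupling model in which self-correction is usually discussed \cite{AFH,AHHH}. Set $J=0$, and let a Davies bath induce the $144L^2$ transitions $e^{\pm i\nabla_b\theta}$, $e^{\pm i\xi_b}$ with rates at most $r_0$. Now $H$ commutes with $q$, $v$, $X$ and $Z$, so the frequency components of these transitions also commute with each $O$ on good states. The Heisenberg derivative of $O$ is then a Hermitian operator of norm at most $288r_0L^2$, supported on states where $q$ or $v$ is not good. The encoded state is bounded by twice the Gibbs state, initially and hence at all times. Each component of its Bloch vector therefore drifts at a rate below $1200\,r_0L^2P_{\rm bad}$.

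Summarizing, the array stores a qubit for a time of order $J^{-1}L^{c\lambda/2}$ or longer, with all circuit parameters and the temperature held fixed as $L$ grows. When tunneling is weak, this is an Arrhenius law with a barrier proportional to $E\ln L$. There is no conflict with Ref.\ \cite{BT}: the wiring is local, but the inverse capacitance matrix is not, and the circuit has gapless continuous modes. The range of the forces is fixed by the connectivity of the circuit and survives changes in the values of its elements.

Regarding implementation, a large $\lambda$ requires mirrors of a fixed, sufficient length. Leakage falls exponentially with that length, while phase slips are suppressed by the capacitance between the rails \cite{Mirror,MLG}. Our theorem concerns the lumped Hamiltonian (\ref{H}). It does not include charge excitations inside a mirror or quasiparticles, and, like Kitaev's qubit, it assumes that no Cooper pair passes from one rail to the other. We have not designed the circuits for writing and reading. The value of $\lambda_0$ given by the proof is enormous and is no estimate of a practical threshold.

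Stray capacitances and offsets limit the useful size, and their effect can be bounded. A stray capacitance $C_0$ per island, to ground or to other islands, adds at most ${\rm const}\cdot C_0L^2$ to $C_{\max}$ in (\ref{conf}). This follows from the Poincar\'e inequality for even potentials of zero mean. The result thus persists up to $L\sim(C_{\max}/C_0)^{1/2}$.

Offset charges and fluxes replace $n,u$ in the quadratic forms by $n-n^0$, $u-u^0$, and carry the energy $E_0={\cal A}(n^0,0)+{\cal B}(u^0,0)$. In the momentum representation, where $q$ is diagonal, $u^0$ only attaches phases to the walks, so dropping it increases the weight of bad $q$. Next use
\[
2{\cal A}(n-n^0)={\cal A}(n)+{\cal A}(n-2n^0)-2{\cal A}(n^0)
\]
and the Cauchy--Schwarz inequality. The offset $2n^0$ can only lower the partition function, since it attaches phases to the walks in configuration space. The weight of bad $q$ is thus at most $e^{\beta E_0}\sqrt{P_{\rm bad}}$ times the offset-free partition function. By the Peierls--Bogoliubov inequality and $\langle n\rangle=\langle u\rangle=\langle y\rangle=\langle p\rangle=0$, the offsets reduce the partition function by at most a factor $e^{-\beta E_0}$. The same holds with charges and vortices exchanged, so $P_{\rm bad}$ is replaced by $e^{2\beta E_0}\sqrt{P_{\rm bad}}$.

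Equation (\ref{main}) therefore survives, with adjusted constants, for $E_0\le(\alpha/64)\,T\ln L$. For independent offsets this calls for trimming to an accuracy of order $1/L$. That is stricter than what a gapped dimer liquid needs, but the lifetime gained is an arbitrarily high power of $L$. Whether a planar array can be thermally stable with untrimmed offset charges remains open.

\end{document}
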